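\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\nn}{\mathsf n}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Non-symmetric creation operators and Bethe norms\\ for delta Bose gases of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
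\maketitle

\begin{abstract}
Vlaar showed that the non-symmetric wavefunctions of the quantum nonlinear Schr\"odinger model are generated by explicit creation operators. We construct such operators for every Coxeter group and every standard parabolic subgroup, as finite sums of integrals over folded paths. In type A we extend Vlaar's commutation relations to the full function spaces and complete them to a Yang-Baxter algebra. For the repulsive periodic problem we prove completeness, orthogonality and a determinantal norm formula, for every root system and without a symmetry assumption on the wavefunctions. The symmetric case is the conjectured Gaudin formula for Weyl alcoves.
\end{abstract}

\section{Introduction}

The quantum nonlinear Schr\"odinger (QNLS) model of Lieb and Liniger \cite{LL} has the $N$-particle Hamiltonian
\[ -\sum_{j=1}^N\partial_j^2+2\gamma\sum_{j<k}\delta(x_j-x_k). \]
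Its potential is supported on the reflecting hyperplanes of $S_N$, and the model remains solvable when $S_N$ is replaced by any finite or affine Weyl group \cite{Ga,GS}. The tool available in this generality is Gutkin's \emph{propagation operator} $P$, which comes from the degenerate affine Hecke algebra \cite{Gu,HO,EOS1}. It turns plane waves into the \emph{non-symmetric wavefunctions} $\psi_\lambda=P\e^{\ii\lambda}$ studied by Hikami \cite{Hi}. The quantum inverse scattering method (QISM) \cite{Sk} instead builds wavefunctions one particle at a time, but it is confined to the classical types.

Vlaar \cite{Vl} joined the two methods in type A. Let $\hat e^+_\mu$ and $\hat e^-_\mu$ multiply a function by $\e^{\ii\mu x}$ in a new first or last variable $x$. He defined
\begin{equation}\label{eq:bplus}
(b^+_\mu f)(x_0,\dots,x_N)=\e^{\ii\mu x_0}\sum_{n\ge0}\gamma^n\!\!\sum_{x_0<x_{i_1}<\dots<x_{i_n}}\Bigl(\prod_{m=1}^n\int_{x_{i_{m-1}}}^{x_{i_m}}\!\!\dd y_m\,\e^{\ii\mu(x_{i_m}-y_m)}\Bigr)f(x_1,\dots,x_N)\big|_{x_{i_m}=y_m},
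\end{equation}
where $i_0=0$, together with a mirror image $b^-_\mu$. His main theorem \cite[Sect.~4.3]{Vl} states that, on $C^\infty(\R^N)$,
\begin{equation}\label{eq:vlaar}
P_{(N+1)}\hat e^\pm_\mu=b^\pm_\mu P_{(N)},\qquad\text{whence}\qquad\psi_\lambda=b^-_{\lambda_N}\cdots b^-_{\lambda_1}1=b^+_{\lambda_1}\cdots b^+_{\lambda_N}1.
\end{equation}
He asked whether such a recursion exists for other root systems. He also asked whether his commutation relations hold beyond the span of the $\psi_\lambda$, whether they come from a monodromy matrix, and what can be said about orthogonality and norms \cite[Sect.~7]{Vl}.

Our main result, Thm.~\ref{thm:main}, extends \eqref{eq:vlaar} to every Coxeter group and every standard parabolic subgroup, for all couplings and all continuous functions. The creation operator is explicit, and its kernel is positive for repulsive couplings. For finite groups it is unique and it yields a recursion for both the non-symmetric and the symmetric wavefunctions. The formula is a continuum counterpart of the positively folded galleries of \cite{GL,Ra,Sc}. The folding rule corresponds to the chimney orientations of \cite{MST}; see \cite{Wa} for a recent Levi branching rule of this kind. Our proof is analytic and does not use these results. For symmetric lattice wavefunctions of hyperoctahedral type, a branching rule appears in \cite{vDE}.

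We answer the remaining questions in Cor.~\ref{cor:dense}, Thm.~\ref{thm:YB} and Thm.~\ref{thm:norm}. The last of these concerns the periodic problem. For bosons in type A, Gaudin's norm formula was proved by Korepin \cite{Ko}, and orthogonality and completeness by Dorlas \cite{Do}. For general root systems Emsiz \cite{Em} proved completeness, while orthogonality and the norm formula were left as conjectures. Orthogonality is known for hyperoctahedral alcoves \cite{vDE}, and the norm formula in rank at most three \cite{BDM}. Recently van Diejen \cite{vD} proved the type A lattice norm formula by Poisson summation over the Bethe roots. We use a matrix form of that idea, together with a support argument in the spirit of \cite{HO}, to treat all root systems and all unitary spin representations.

\subsection{Outline}

Sect.~\ref{sec:prop} reviews the propagation operator. In Sect.~\ref{sec:b} we define the creation operators and prove the recursion. Sect.~\ref{sec:YB} treats the Yang-Baxter algebra in type A, and Sect.~\ref{sec:norm} the periodic problem. Sect.~\ref{sec:end} lists what remains open. An example is worked out in Appendix~\ref{sec:ex}.

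\section{The propagation operator}\label{sec:prop}

\subsection{Coxeter groups}

Let $W$ be a Coxeter group with generators $s_i$, indexed by a finite set $S$, and Coxeter matrix $(m_{ij})$. Let $V$ be a finite-dimensional real vector space. Fix linearly independent $\alpha_i\in V^*$ and vectors $\alpha_i^\vee\in V$ with $\alpha_j(\alpha_i^\vee)=-2\cos(\pi/m_{ij})$. Then $W$ acts on $V$ by $s_ix=x-\alpha_i(x)\alpha_i^\vee$. We write $R\supset R^+$ for the roots and positive roots, $s_\alpha$ for the reflections, and $\Inv(w)=\{\alpha\in R^+\mid w\alpha\notin R^+\}$.

For $I\subset S$, let $W_I$ and $R_I$ be the standard parabolic subgroup and its roots. Call $x$ \emph{$I$-dominant} if $\alpha_i(x)\ge0$ for all $i\in I$. The $W_I$-translates of the set of such vectors are the closed $W_I$-chambers.

Let $X$ be the interior of the Tits cone. We use the following standard facts \cite{Hu,Vi}. The set $X$ is a $W$-invariant open convex cone in which the root hyperplanes are locally finite. For $v\in X$ the number
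\[ n_I(v)=\#\{\alpha\in R_I^+\mid\alpha(v)<0\} \]
is the least length of an element $w\in W_I$ such that $wv$ is $I$-dominant. If $\alpha\in R_I^+$ and $\alpha(v)<0$, then $\alpha\in\Inv(w)$, so $ws_\alpha$ is shorter than $w$. Hence
\begin{equation}\label{eq:descent}
n_I(s_\alpha v)<n_I(v)\qquad\text{if }\alpha\in R_I^+,\ \alpha(v)<0.
\end{equation}
If $W$ is finite, then $X=V$. If $W$ is affine, then $X$ is a half-space, and the usual affine arrangement is its slice at level one. We give $C(X)$ the topology of locally uniform convergence.

\subsection{Integral-reflection operators}

Fix a $W$-invariant function $\alpha\mapsto\gamma_\alpha\in\C$ on $R$. Put $(wf)(x)=f(w^{-1}x)$ and
\[ s_i^\gamma=s_i+\gamma_{\alpha_i}\cI_i,\qquad(\cI_if)(x)=\int_0^{\alpha_i(x)}f(x-t\alpha_i^\vee)\dd t. \]
These operators act continuously on $C^\infty(V)$ and on $C(X)$. A direct calculation gives $(s_i^\gamma)^2=1$ and
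\begin{equation}\label{eq:cross}
s_i^\gamma\partial_v-\partial_{s_iv}s_i^\gamma=\gamma_{\alpha_i}\alpha_i(v),\qquad(s_i^\gamma f)(0)=f(0).
\end{equation}

They define a representation $w\mapsto w^\gamma$ of $W$ \cite{Gu,HO}, and the argument needs no crystallographic hypothesis. Indeed, let $A,A'$ be the two alternating products of $s_i^\gamma,s_j^\gamma$ of length $m_{ij}<\infty$, and let $w$ be the corresponding element of $W$. Moving $\partial_v$ through $A$ or $A'$ produces the same correction terms, because these reduce to shorter alternating words. So $(A-A')\partial_v=\partial_{wv}(A-A')$. Also $(A-A')f$ always vanishes at $0$. Thus $A-A'$ kills polynomials, which are dense.

Induction on the length of $w$ now gives
\begin{equation}\label{eq:conj}
(w^\gamma)^{-1}\partial_{wv}w^\gamma=\partial_v-\sum_{\alpha\in\Inv(w)}\gamma_\alpha\alpha(v)(s_\alpha)^\gamma.
\end{equation}

\begin{defn}
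For $I\subset S$ the \emph{propagation operator} $P_I$ on $C(X)$ is given by
\[ (P_If)(x)=(w^\gamma f)(wx),\qquad\text{where }w\in W_I\text{ and }wx\text{ is $I$-dominant.} \]
We put $\psi^I_\lambda=P_I\e^{\ii\lambda}$ for $\lambda\in V^*\otimes\C$, and omit the label when $I=S$.
\end{defn}

Two choices of $w$ differ by a product of simple reflections fixing $wx$, and $s_i^\gamma f=f$ on $\ker\alpha_i$. So $P_I$ is a well-defined continuous operator on $C(X)$.

Bijectivity of the propagation operator on continuous functions is stated in \cite[Sect.~3]{EOS1}. We give a proof of the version needed here.

\begin{lem}\label{lem:inv}
If $W_I$ is finite, then $P_I$ has a continuous inverse on $C(X)$.
\end{lem}

\begin{proof}
Choose a $W_I$-invariant Euclidean norm on $V$. The compact convex $W_I$-invariant subsets $X_0\subset X$ exhaust $X$, and $P_I$ acts on each $C(X_0)$ compatibly with restriction. Equip $C(X_0)$ with the norm $\|f\|_t=\sup\e^{-t|x|^2}|f(x)|$, for which $W_I$ acts isometrically. For $i\in I$ and $c=|\alpha_i^\vee|^2$ we have
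\[ \|\cI_i\|_t\le\sup_{a\ge0}\int_{-a}^a\e^{-tc(a^2-u^2)}\dd u\le\sqrt{\pi/(tc)}, \]
because $a^2-u^2\ge(a-|u|)^2$. Each $w^{-1}w^\gamma-1$ is a finite linear combination of products of isometries and at least one $\cI_i$. Hence $\|P_I-1\|_t<1$ for large $t$, and the Neumann series inverts $P_I$ on $C(X_0)$. By uniqueness these inverses are compatible with restriction.
\end{proof}

\section{Non-symmetric creation operators}\label{sec:b}

\subsection{Folded paths}

Fix $I\subset K\subset S$. For a position $y\in X\cup\{0\}$ and a velocity $v\in X$, define the finite set of \emph{permitted folds}
\[ F(y,v)=\{\alpha\in R_K^+\setminus R_I\mid\alpha(v)<0\}\cup\{\alpha\in R_I^+\mid\alpha(y)\alpha(v)<0\}. \]
Thus a root of $R_I$ is permitted when the motion is towards its hyperplane. Any other root of $R_K^+$ is permitted when it decreases along the motion.

Consider a path that leaves $0$ with velocity $x\in X$ and runs for unit time. Its velocity is reflected successively in roots $\beta_1,\dots,\beta_n\in R_K^+$. If $t_0,\dots,t_n$ are the durations of its segments, its velocities and vertices are
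\[ v_0=x,\qquad v_m=s_{\beta_m}v_{m-1},\qquad y_m=t_0v_0+\dots+t_mv_m. \]
All its folds are permitted precisely when $t$ lies in the convex polytope
\[ \Delta_\beta(x)=\Bigl\{t\in\R_{>0}^{n+1}\Bigm|\sum_mt_m=1,\ \ \beta_m\in F(y_{m-1},v_{m-1})\text{ for }1\le m\le n\Bigr\}. \]

\begin{defn}
The \emph{creation operator} for $I\subset K$ is given, for $g\in C(X)$, by
\begin{equation}\label{eq:b}
(b_{K,I}g)(x)=g(x)+\sum_{n\ge1}\ \sum_{\beta\in(R_K^+)^n}\ \prod_{m=1}^n\gamma_{\beta_m}|\beta_m(v_{m-1})|\int_{\Delta_\beta(x)}g(y_n)\dd t_0\cdots\dd t_{n-1}.
\end{equation}
\end{defn}

\begin{lem}\label{lem:folds}
The sum \eqref{eq:b} is finite, and only $n\le\#\{\alpha\in R_K^+\setminus R_I\mid\alpha(x)<0\}$ contributes. Moreover $ub_{K,I}=b_{K,I}u$ for $u\in W_I$.
\end{lem}

\begin{proof}
Since $W_I$ permutes $R_K^+\setminus R_I$, the sets $F(uy,uv)$ and $uF(y,v)$ agree up to the signs of their elements. This gives the last statement.

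For $r\ge0$ we have $\alpha(y+rv)\alpha(v)\ge\alpha(y)\alpha(v)$, so $F(y+rv,v)\subset F(y,v)$. Thus $|F|$ does not increase along a segment.

We claim that $|F|$ drops at every permitted fold $\alpha\in F(y,v)$. By $W_I$-invariance we may assume that $y+rv$ is $I$-dominant for small $r>0$. For $\beta\in R_I^+$ we then have $\beta(y)\ge0$, and $\beta(v)\ge0$ if $\beta(y)=0$. Therefore $F(y,v)=\{\beta\in R_K^+\mid\beta(v)<0\}$, and \eqref{eq:descent} gives
\[ |F(y,s_\alpha v)|\le n_K(s_\alpha v)<n_K(v)=|F(y,v)|. \]
Hence there are at most $|F(0,x)|$ folds, which is the stated bound. Finally, each $\beta_m$ is negative on one of $v_0,\dots,v_{m-1}$, so there are finitely many choices at each step.
\end{proof}

\subsection{Commuting with the propagation operator}

The proof of the main theorem rests on a twisted form of translation. On $C^\infty(V)$ put $\tau_yf=f(\cdot+y)$. For $y\in X\cup\{0\}$ define
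\[ \tau^I_y=(w^\gamma)^{-1}\tau_{wy}w^\gamma,\qquad\text{where }w\in W_I\text{ and }wy\text{ is $I$-dominant.} \]
This is independent of $w$, since $s_i^\gamma$ commutes with $\tau_z$ when $\alpha_i(z)=0$. From the definition and \eqref{eq:cross},
\begin{equation}\label{eq:tau}
(\tau^I_yf)(0)=(P_If)(y)\quad(y\in X),\qquad\tau^I_yu^\gamma=u^\gamma\tau^I_{u^{-1}y}\quad(u\in W_I).
\end{equation}

\begin{lem}\label{lem:deriv}
Let $y\in X\cup\{0\}$ and $v\in X$. On bounded intervals in $r\ge0$, the family $\tau^I_{y+rv}$ is strongly continuous and piecewise $C^1$. Apart from finitely many $r$,
\[ \frac{\dd}{\dd r}\tau^I_{y+rv}=\nabla^I(y+rv,v)\,\tau^I_{y+rv}=\tau^I_{y+rv}\,\nabla^I(y+rv,v), \]
where
\[ \nabla^I(z,v)=\partial_v-\sum_{\alpha\in R_I^+,\ \alpha(z)<0}\gamma_\alpha\alpha(v)(s_\alpha)^\gamma. \]
\end{lem}

\begin{proof}
Only finitely many positive roots are negative somewhere on the segment. So it splits into finitely many intervals on each of which one $w$ makes $w(y+rv)$ $I$-dominant. On such an interval the derivative is $\tau^I_{y+rv}$ times the operator \eqref{eq:conj}, and these two factors commute. At an interior point of the interval, $\alpha(y+rv)=0$ forces $\alpha(v)=0$ for $\alpha\in R_I$. For the remaining $\alpha\in R_I^+$, we have $\alpha\in\Inv(w)$ if and only if $\alpha(y+rv)<0$.
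\end{proof}

\begin{thm}\label{thm:main}
For every Coxeter group $W$, all couplings $\gamma$ and all $I\subset K\subset S$,
\begin{equation}\label{eq:main}
P_K=b_{K,I}P_I\qquad\text{on }C(X).
\end{equation}
In particular $\psi^K_\lambda=b_{K,I}\psi^I_\lambda$.

If $W_I$ is finite, then $b_{K,I}$ is a continuous operator on $C(X)$, it is the only solution of \eqref{eq:main}, and $b_{K',K}b_{K,I}=b_{K',I}$ for $K\subset K'$. If $W_K$ is finite, then $b_{K,I}$ is invertible.
\end{thm}

\begin{proof}
First let $f\in C^\infty(V)$. For $t\ge0$, $y\in X\cup\{0\}$ and $v\in X$, put
\[ \mathcal G(t;y,v)=(\tau^K_{tv}\tau^I_yf)(0). \]
By \eqref{eq:tau}, $\mathcal G(1;0,x)=(P_Kf)(x)$, and $\mathcal G(0;y,v)=(P_If)(y)$ for $y\in X$.

If $\alpha(z)\ne0$ for all $\alpha\in R_I$ with $\alpha(v)\ne0$, comparing signs gives
\[ \nabla^K(v,v)-\nabla^I(z,v)=\sum_{\alpha\in F(z,v)}\gamma_\alpha|\alpha(v)|(s_\alpha)^\gamma. \]
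Indeed, a root $\alpha\in R_I^+$ cancels from the left-hand side when $\alpha(z)$ and $\alpha(v)$ are both negative. It contributes $\gamma_\alpha|\alpha(v)|(s_\alpha)^\gamma$ when exactly one of them is. So by Lemma~\ref{lem:deriv}, for all but finitely many $r\in(0,t)$,
\[ -\frac{\dd}{\dd r}\,\tau^K_{(t-r)v}\tau^I_{y+rv}=\sum_{\alpha\in F(y+rv,v)}\gamma_\alpha|\alpha(v)|\,\tau^K_{(t-r)v}(s_\alpha)^\gamma\tau^I_{y+rv}. \]
Apply this to $f$ and evaluate at $0$. By \eqref{eq:tau} we can move $(s_\alpha)^\gamma$ to the left, which replaces $v$ by $s_\alpha v$ in the first factor. By \eqref{eq:cross} it then disappears on evaluation at $0$. Integrating over $r$, we find for $t>0$
\[ \mathcal G(t;y,v)=(P_If)(y+tv)+\int_0^t\sum_{\alpha\in F(y+rv,v)}\gamma_\alpha|\alpha(v)|\,\mathcal G(t-r;y+rv,s_\alpha v)\dd r. \]

Now iterate this equation, starting from $\mathcal G(1;0,x)$. The $n$-th iteration produces the $n$-fold terms of \eqref{eq:b} with $g=P_If$. By Lemma~\ref{lem:folds} the remainder is zero after finitely many steps. This proves \eqref{eq:main} for smooth $f$.

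For fixed $x$, both sides of \eqref{eq:main} are continuous functionals of $f\in C(X)$. Hence the identity extends by density. The remaining statements follow from Lemma~\ref{lem:inv}, which gives $b_{K,I}=P_KP_I^{-1}$.
\end{proof}

\begin{rem}
For finite $W$ the bound $|R^+\setminus R_I|$ on the number of integrations is attained. Take $\gamma$ constant and $x$ strictly antidominant. Then $(P_S1)(x)=(b_{S,\emptyset}1)(x)$ has degree $|R^+|$ in $\gamma$, as one sees by folding in simple roots only. Since $P_I$ has degree at most $|R_I^+|$, the degree of $b_{S,I}$ is exactly $|R^+\setminus R_I|$. It is $N$ for $A_{N-1}\subset A_N$, $2N-1$ for $B_{N-1}\subset B_N$, and $57$ for $E_7\subset E_8$.
\end{rem}

\subsection{Recursion of the $\psi_\lambda$}

Let $W$ be finite and let $V$ carry an invariant inner product. Let $\varpi$ be a unit vector fixed by $W_I$. Write $P'$ for the propagation operator of $W_I$ on $V'=\varpi^\perp$. For $\mu\in\C$ define maps $C(V')\to C(V)$ by
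\[ (\hat e_\mu f)(x'+t\varpi)=\e^{\ii\mu t}f(x'),\qquad b_\mu=b_{S,I}\,\hat e_\mu,\qquad B_\mu=\mathcal S_Wb_\mu, \]
where $\mathcal S_W=|W|^{-1}\sum_ww$.

Such a pair $(I,\varpi)$ exists whenever $V\ne0$. Repeating the construction inside $V'$, we obtain an orthonormal basis $\varpi_n=\varpi,\varpi_{n-1},\dots,\varpi_1$ of $V$, and operators $b_\mu$, $B_\mu$ at each stage.

\begin{cor}\label{cor:rec}
For every finite reflection group, $P\hat e_\mu=b_\mu P'$ on $C(V')$. With $\lambda_j=\lambda(\varpi_j)$,
\[ \psi_\lambda=b_{\lambda_n}\cdots b_{\lambda_1}1,\qquad\Psi_\lambda:=\mathcal S_W\psi_\lambda=B_{\lambda_n}\cdots B_{\lambda_1}1. \]
\end{cor}

\begin{proof}
The map $\hat e_\mu$ commutes with $s_i$ and $\cI_i$ for $i\in I$. Hence $P_I\hat e_\mu=\hat e_\mu P'$, and \eqref{eq:main} gives the first two formulae. By Lemma~\ref{lem:folds}, $\mathcal S_Wb_\mu=B_\mu\mathcal S_{W_I}$, which gives the third.
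\end{proof}

Taking $I$ of type $A_{n-1}$ inside $B_n$, $C_n$, $D_n$ or $E_n$, the identity $\Psi_\lambda=\mathcal S_Wb_{S,I}\psi^I_\lambda$ produces the invariant wavefunctions of these types directly from the non-symmetric ones of type A. This possibility was also raised in \cite[Sect.~7]{Vl}.

\begin{cor}\label{cor:dense}
For finite $W$ the $\psi_\lambda$ span a dense subspace of $C(V)$. For $W=S_{N+1}$, with $\varpi$ the first or last coordinate vector of $\R^{N+1}$ and $W_I$ its stabilizer, $b_\mu$ equals Vlaar's $b^+_\mu$ or $b^-_\mu$. On the whole of $C(\R^N)$ we have
\[ [b^+_\mu,b^-_\nu]=0,\qquad s^\pm b^\pm_\mu b^\pm_\nu-b^\pm_\nu b^\pm_\mu=\frac{\mp\ii\gamma}{\mu-\nu}[b^\pm_\mu,b^\pm_\nu]\qquad(\mu\ne\nu\text{ in the second relation}), \]
where $s^\pm$ exchanges the two new variables.
\end{cor}

\begin{proof}
Plane waves span a dense subspace of $C(V)$, and $P$ is a topological automorphism. The operators $b^\pm_\mu$ are continuous on $C(\R^N)$. By \eqref{eq:vlaar} and Cor.~\ref{cor:rec} they agree with $b_\mu$ on all $\psi_\lambda$, hence everywhere. The two relations are proved on the $\psi_\lambda$ in \cite[Sect.~4.4]{Vl}, so they too extend by density.
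\end{proof}

\section{The non-symmetric Yang-Baxter algebra}\label{sec:YB}

We now work in type A, on an interval $[0,L]$. We identify Vlaar's operators with entries of the monodromy matrix of the multi-component QNLS model and of its inverse. The Yang-Baxter equation for that model is known \cite{Ku,MRSZ}, and we rederive it by Sklyanin's normal-ordering argument \cite{Sk}. Lattice non-symmetric wavefunctions arise in a similar way from coloured vertex models \cite{BW}.

\subsection{Monodromy matrices}

Consider the finite-particle vectors in the bosonic Fock space over $L^2([0,L])\otimes\C^N$, with fields satisfying $[\phi_j(z),\phi_l^*(z')]=\delta_{jl}\delta(z-z')$. For $Z\subset\{1,\dots,N\}$, the subspace in which each colour in $Z$ occurs once, and no other colour occurs, is $\mathfrak h_Z=L^2([0,L]^Z)$. This is a space of functions with no symmetry imposed.

For $\cL(z)=H+\sum_j(u_j\phi_j(z)+v_j\phi_j^*(z))$, with matrices $H,u_j,v_j$, define the normally ordered series
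\[ \Exp\cL=\sum_{n\ge0}\int_{0<z_1<\dots<z_n<L}{:}\,\cL(z_n)\cdots\cL(z_1)\,{:}\dd^nz. \]
Summing the factors $H$ into exponentials turns this into a series of normally ordered monomials with bounded kernels. In all cases below, the particle number changes by at most two. So only finitely many monomials act on a given particle sector, and they give a bounded operator there.

If $\cL$ and $\cL'$ have coefficients in different tensor factors, then
\begin{equation}\label{eq:wick}
\Exp\cL\cdot\Exp\cL'=\Exp\Bigl(\cL+\cL'+\sum_ju_jv_j'\Bigr).
\end{equation}
This is Wick's theorem. A contraction identifies a point of the first ordered sequence with a point of the second, and leaves the factor $\sum_ju_jv'_j$ there. All other coincidences have measure zero. So the two sequences merge into a single ordered one, each point of which carries $\cL$, $\cL'$ or a contraction.

Let $E_{\alpha\beta}$, $0\le\alpha,\beta\le N$, be the matrix units on $\C^{N+1}$. Put $\nn=1-E_{00}$, $\sigma=1-2\nn$, and
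\[ \cL^\pm_\mu(z)=H^\pm_\mu+\sum_{j=1}^N\bigl(\gamma E_{j0}\phi_j(z)+E_{0j}\phi^*_j(z)\bigr),\qquad H^+_\mu=\ii\mu\nn,\quad H^-_\mu=\ii\mu E_{00}. \]

\begin{defn}
The \emph{monodromy matrices} are $\cT^+(\mu)=\Exp\cL^+_\mu$ and $\cT^-(\mu)=(\Exp(\cL^-_\mu)^t)^t$, where $t$ is transposition in $\C^{N+1}$. Their entries in positions $00$, $0j$, $j0$ and $lj$ are denoted by $a^\pm_\mu$, $b^\pm_{j,\mu}$, $c^\pm_{j,\mu}$ and $d^\pm_{lj,\mu}$.
\end{defn}

The matrix units force absorptions and emissions to alternate. Reading $\cT^+(\mu)$ from $0$ to $L$, particle $i$ is absorbed at some $y$ and emitted at $x_i>y$, with weight $\gamma\e^{\ii\mu(x_i-y)}\dd y$. The next absorption takes place beyond $x_i$. A column index $j\ne0$ adds an initial emission of $j$, with weight $\e^{\ii\mu x_j}$. A row index $l\ne0$ adds a final absorption of $l$, with weight $\gamma\e^{\ii\mu(L-y)}\dd y$. The entry $d^+_{jj,\mu}$ also contains the term $\e^{\ii\mu L}$. The matrix $\cT^-(\mu)$ is read in the same way from $L$ to $0$, with the phase accumulating while no particle is carried.

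For $j\notin Z$, the operator $b^+_{j,\mu}$ on $\mathfrak h_Z$ is therefore \eqref{eq:bplus}, with $x_j$ as the new variable. In the same way $a^\pm_\mu$, $b^\pm_{j,\mu}$ and $c^\pm_{j,\mu}$ are, term by term, the operators $a^\pm_\mu,b^\pm_\mu,c^\pm_\mu$ of \cite[Sects.~4--5]{Vl}, with $x_j$ the variable created or removed. The entries $d^\pm$ do not occur there.

\subsection{Non-symmetric Yang-Baxter relations}

Let $\cP$ be the flip on $\C^{N+1}\otimes\C^{N+1}$, and let $\cR_\mu=\mu-\ii\gamma\cP$. Subscripts $1,2$ refer to the two tensor factors.

\begin{thm}\label{thm:YB}
For all $\mu,\nu\in\C$, with $\cR'=\sigma_2\cR_{\mu-\nu+\ii\gamma}\sigma_2$,
\begin{align}
\cR_{\mu-\nu}\cT^+_1(\mu)\cT^+_2(\nu)&=\cT^+_2(\nu)\cT^+_1(\mu)\cR_{\mu-\nu},\label{eq:pp}\\
\cT^+(\mu)\,\sigma\,\cT^-(\mu+\ii\gamma)&=\cT^-(\mu+\ii\gamma)\,\sigma\,\cT^+(\mu)=\e^{\ii(\mu+\ii\gamma)L}\sigma,\label{eq:qdet}\\
\cT^-_1(\mu)\cT^-_2(\nu)\cR_{\mu-\nu}&=\cR_{\mu-\nu}\cT^-_2(\nu)\cT^-_1(\mu),\label{eq:mm}\\
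\cT^+_1(\mu)\cR'\,\cT^-_2(\nu)&=\cT^-_2(\nu)\cR'\,\cT^+_1(\mu).\label{eq:pm}
\end{align}
If the nonzero column indices are distinct and lie outside $Z$, the resulting identities on $\mathfrak h_Z$ involve only the non-symmetric spaces $\mathfrak h_{Z'}$.
\end{thm}

\begin{proof}
Let $h=\sum_jE_{j0}\otimes E_{0j}$ and $h'=\cP h\cP$. By \eqref{eq:wick}, the two products in \eqref{eq:pp} are $\Exp(\cL+\gamma h)$ and $\Exp(\cL+\gamma h')$, where $\cL=\cL^+_{\mu,1}+\cL^+_{\nu,2}$. The coefficients of the fields in $\cL$ commute with $\cP$. For the constant term $H=\ii\mu\nn_1+\ii\nu\nn_2$ we have $[\cP,H]=\ii(\mu-\nu)(h'-h)$. Hence
\[ \cR_{\mu-\nu}(H+\gamma h)-(H+\gamma h')\cR_{\mu-\nu}=\gamma(\mu-\nu)(h-h')-\ii\gamma[\cP,H]=0, \]
and \eqref{eq:pp} follows.

Next let $\nu=\mu+\ii\gamma$ and $\chi=e_0\otimes e_0-\sum_{j\ge1}e_j\otimes e_j$. By \eqref{eq:wick},
\[ \cT_1^+(\mu)\,\cT^-_2(\nu)^t=\Exp\Bigl(\cL^+_{\mu,1}+(\cL^-_{\nu,2})^t+\gamma\sum_jE_{j0}\otimes E_{j0}\Bigr). \]
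The coefficients of the fields are multiples of $E_{j0}\otimes1+1\otimes E_{0j}$ and of its transpose. Both annihilate $\chi$. The constant term maps $\chi$ to
\[ \ii\nu\,e_0\otimes e_0-(\ii\mu-\gamma)\sum_je_j\otimes e_j=\ii\nu\chi. \]
So the product maps $\chi$ to $\e^{\ii\nu L}\chi$. In components this reads $\cT^+(\mu)\sigma\cT^-(\nu)=\e^{\ii\nu L}\sigma$. For the product in the other order the contraction is $\gamma\sum_jE_{0j}\otimes E_{0j}$, and the same calculation applies to the covector $\chi^t$. This proves \eqref{eq:qdet}.

Thus $\cT^+(\mu)^{-1}$ is a scalar multiple of $\sigma\cT^-(\mu+\ii\gamma)\sigma$. Inverting both monodromy matrices in \eqref{eq:pp} gives \eqref{eq:mm}, because $\sigma_1\sigma_2$ commutes with $\cP$. Inverting only the second gives \eqref{eq:pm}.

Finally, all these operators conserve the number of particles of each colour, when a nonzero auxiliary index is counted as a particle. This gives the last statement.
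\end{proof}

In particular we obtain the two kinds of relation that were missing in \cite{Vl}. On the whole of $\mathfrak h_Z$, the entry $(00,00)$ of \eqref{eq:pm} and the entry $(0l,j0)$ of \eqref{eq:pp}, with $j\notin Z$, give
\begin{align*}
(\mu-\nu)[a^+_\mu,a^-_\nu]&=-\ii\gamma\sum_{i\in Z}\bigl(b^+_{i,\mu}c^-_{i,\nu}-b^-_{i,\nu}c^+_{i,\mu}\bigr),\\
(\mu-\nu)[b^+_{j,\mu},c^+_{l,\nu}]&=\ii\gamma\bigl(d^+_{lj,\mu}a^+_\nu-d^+_{lj,\nu}a^+_\mu\bigr).
\end{align*}
These are the non-symmetric forms of the QISM relations for $[A_\mu,D_\nu]$ and $[B_\mu,C_\nu]$.

\section{Orthogonality and norms}\label{sec:norm}

\subsection{The periodic problem}

We adopt the setting of \cite{EOS2}. Now $V$ is Euclidean of dimension $n$. Let $R\subset V$ be a reduced crystallographic root system, irreducible in its span, with Weyl group $W$ and open dominant chamber $V_+$. Let $Y\supset Q^\vee$ be a full lattice with $(R,Y)\subset\Z$. The group $\hat W=W\ltimes Y$ contains the translations $t_\nu$, $\nu\in Y$. We write $\bar g$ for the linear part of $g\in\hat W$.

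The affine roots are the functions $a=(\bar a,\cdot)+k$ with $\bar a\in R$ and $k\in\Z$. Let $A$ be the fundamental alcove, $\Omega$ its stabilizer, and $D\subset A$ an open fundamental domain for $\hat W$. The set $\Inv(g)$ consists of the affine roots that are positive on $A$ and negative on $g^{-1}A$.

Fix $\hat W$-invariant couplings $\gamma_a>0$ and a finite-dimensional unitary $\hat W$-module $M$. We seek eigenfunctions of the Laplacian which are continuous, satisfy $f(gx)=gf(x)\in M$, and whose derivative $\partial_{\bar a}f$ jumps by $2\gamma_af$ across each hyperplane $a=0$. The Hilbert space is $L^2(D;M)$. On $A$, the conditions are $\Omega$-equivariance and, on the wall of each simple $a$,
\begin{equation}\label{eq:bc}
s_af=f,\qquad(1+s_a)(\partial_{\bar a}f-\gamma_af)=0.
\end{equation}
The trivial module gives bosons. The regular representation of $W$, with $Y$ acting trivially, gives all of $L^2(V/Y)$. The QNLS model on a circle is the case $W=S_N$, $Y=\Z^N$.

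We use Cherednik's cocycle \cite[Sect.~3.3]{EOS2}. For $\lambda\in V$ and $c\in\R$ there are unique operators $r_g(\lambda,c)$ on $M$ such that $r_\omega=\omega$ for $\omega\in\Omega$ and
\begin{equation}\label{eq:r}
r_{s_a}(\lambda,c)=\frac{us_a+\ii\gamma_a}{u-\ii\gamma_a},\qquad r_{gh}(\lambda,c)=r_g(\bar h\lambda+c\,h(0),c)\,r_h(\lambda,c).
\end{equation}
Here $a$ is simple and $u=(\bar a,\lambda)+c\,a(0)$. These operators are unitary. Put
\[ U_g(\lambda)=\e^{\ii(\lambda,g^{-1}0)}r_g(\lambda,0),\qquad U^\nu=U_{t_{-\nu}}. \]
Then $U_{gh}(\lambda)=U_g(\bar h\lambda)U_h(\lambda)$, so $\nu\mapsto U^\nu(\lambda)$ is a unitary representation of $Y$. Let $M_\lambda$ be its space of fixed vectors, and $\Pi_\lambda$ the orthogonal projection onto $M_\lambda$. The condition $m\in M_\lambda$ is the system of \emph{Bethe ansatz equations} of \cite{Ya,EOS2}. Define
\[ E_\lambda(x)=\sum_{w\in W}\e^{\ii(w\lambda,x)}U_w(\lambda). \]
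We have $E_{w\lambda}U_w(\lambda)=E_\lambda$. Since $r_{s_a}=-1$ at $u=0$, it follows that $E_\lambda=0$ for singular $\lambda$.

For $m\in M_\lambda$, the function $E_\lambda m$ solves the problem on $A$, with energy $|\lambda|^2$. Indeed, $U_g(\lambda)m$ depends only on $\bar g$. This gives $\Omega$-equivariance. It also lets us group the terms in pairs
\[ \e^{\ii(\lambda',x)}m'+\e^{\ii(\lambda',s_ax)}r_{s_a}(\lambda',0)m'. \]
Each pair satisfies \eqref{eq:bc}, as one checks on the two eigenspaces of $s_a$.

\subsection{The Gaudin matrix}

For $\xi\in V$ and $\nu\in Y$ define the Hermitian operator
\[ G_\lambda(\xi,\nu)=-\ii\,\Pi_\lambda\,\partial_\xi U^\nu(\lambda)\big|_{M_\lambda}. \]
It is additive in $\nu$, so it extends to a bilinear function on $V\times V$.

Write the characters of $Y$ as $\nu\mapsto\e^{\ii(\theta,\nu)}$. Given $\lambda$, choose a small $\delta>0$ such that no character with $0<|\theta|\le2\delta$ occurs in $U^\bullet(\lambda)$. For small $\xi$, let $\Pi(\xi)$ project onto the joint eigenvectors of $U^\bullet(\lambda+\xi)$ with $|\theta|<\delta$. Let $\Theta(\xi,\nu)$ act on these eigenvectors by $(\theta,\nu)$, and by zero on their orthogonal complement. By the holomorphic functional calculus, both are smooth in $\xi$. Differentiating the identity $\e^{\ii\Theta(\xi,\nu)}-1=\Pi(\xi)(U^\nu(\lambda+\xi)-1)\Pi(\xi)$ at $\xi=0$ gives
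\begin{equation}\label{eq:Theta}
\Theta(\xi,\nu)=G_\lambda(\xi,\nu)\Pi_\lambda+O(|\xi|^2|\nu|).
\end{equation}

\begin{lem}\label{lem:G}
The form $G_\lambda$ is symmetric, its values commute with one another, and $G_\lambda(\xi,\xi)\ge|\xi|^2$. For small $\xi$, every $\theta$ occurring in the range of $\Pi(\xi)$ satisfies $|\theta|\ge|\xi|/2$. The set $\Lambda=\{\lambda\mid M_\lambda\ne0\}$ is locally finite.
\end{lem}

\begin{proof}
By \eqref{eq:r}, the product $r_{t_{-\nu}}(\lambda-c\nu',c)\,r_{t_{-\nu'}}(\lambda,c)$ is symmetric in $\nu,\nu'\in Y$. Multiply it by $\e^{\ii(\lambda,\nu+\nu')}$, differentiate at $c=0$, and compress to $M_\lambda$. The result is
\[ \ii(\nu',\nu)-\ii G_\lambda(\nu',\nu)+\rho_\nu+\rho_{\nu'},\qquad\rho_\nu=\e^{\ii(\lambda,\nu)}\Pi_\lambda\,\partial_cr_{t_{-\nu}}(\lambda,0)\big|_{M_\lambda}. \]
Hence $G_\lambda$ is symmetric.

For fixed $\xi$ the operators $\Theta(\xi,\nu)$ commute. By \eqref{eq:Theta}, the four-linear function $[G_\lambda(\xi,\nu),G_\lambda(\xi',\nu')]$ therefore vanishes when $\xi=\xi'$. So it is antisymmetric in $(\xi,\xi')$, while it is symmetric in $(\xi,\nu)$. The corresponding transpositions are conjugate in $S_3$, so the function is zero.

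Along a reduced word, $r_g(\lambda,0)$ is an element of $\Omega$ times one factor of the form \eqref{eq:r} for each $a\in\Inv(g)$, with $u=(\bar a,\lambda)$. For a single factor with reflection $s$ we have $-\ii r^{-1}\partial_ur=-\gamma_a(1+s)/(u^2+\gamma_a^2)$. Consequently
\begin{equation}\label{eq:logder}
-\ii\,U^\nu(\lambda)^{-1}\partial_\xi U^\nu(\lambda)=(\xi,\nu)-\sum_{a\in\Inv(t_{-\nu})}\frac{2\gamma_a(\bar a,\xi)}{\gamma_a^2+(\bar a,\lambda)^2}\,p_a,
\end{equation}
where each $p_a$ is a unitary conjugate of some $(1+s)/2$. All $a$ in this sum have $(\bar a,\nu)<0$. So $G_\lambda(\nu,\nu)\ge|\nu|^2$ for $\nu\in Y$. The inequality extends to $V$ by homogeneity and continuity.

Let $m$ be a unit joint eigenvector in the range of $\Pi(\xi)$. Then $\|\Pi_\lambda m\|=1-O(|\xi|)$, and \eqref{eq:Theta} gives $(\theta,\xi)\ge|\xi|^2-O(|\xi|^3)$. Thus $|\theta|\ge|\xi|/2$ for small $\xi$. In particular, a punctured neighbourhood of any $\lambda\in V$ misses $\Lambda$.
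\end{proof}

We may therefore form $\det G_\lambda$, with respect to an orthonormal basis of $V$. It is a positive definite operator on $M_\lambda$.

\subsection{The norm formula}

Put $\hat f(\lambda)=\int\e^{-\ii(\lambda,x)}f(x)\dd x$. The following lemma is where repulsion is used most directly.

\begin{lem}\label{lem:supp}
For $f\in C_c^\infty(D;M)$ and $g\in\hat W$,
\[ \int_V\langle U_g(\lambda)\hat f(\lambda),\hat f(\bar g\lambda)\rangle\dd\lambda=\delta_{g,1}(2\pi)^n\|f\|^2. \]
\end{lem}

\begin{proof}
Since $\gamma_a>0$,
\[ \frac{us+\ii\gamma_a}{u-\ii\gamma_a}=s-\gamma_a(1+s)\int_0^\infty\e^{-\gamma_at}\e^{-\ii ut}\dd t. \]
So $r_g(\cdot,0)$ is the Fourier transform of a finite operator-valued measure $\kappa_g$. This measure is supported in the cone spanned by the vectors $\bar a$, $a\in\Inv(g)$. By Plancherel's theorem, the integral in the lemma equals $(2\pi)^n$ times the inner product of $\kappa_g*f$ and $f\circ g$.

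Suppose the supports of these two functions meet. Then $x+\zeta=g^{-1}y$ for some $x,y\in D$ and some $\zeta$ in the cone. For every $a\in\Inv(g)$ we have $(\bar a,\zeta)=a(g^{-1}y)-a(x)<0$. As $\zeta$ is a nonnegative combination of these $\bar a$, it follows that $(\zeta,\zeta)\le0$. Hence $\zeta=0$ and $gx=y$, which forces $g=1$.
\end{proof}

\begin{thm}\label{thm:norm}
The space $L^2(D;M)$ is the orthogonal direct sum of the spaces $E_\lambda M_\lambda$, $\lambda\in\Lambda\cap V_+$. For $m,m'\in M_\lambda$,
\[ \int_D\langle E_\lambda(x)m,E_\lambda(x)m'\rangle\dd x=\vol(V/Y)\,\langle(\det G_\lambda)m,m'\rangle. \]
\end{thm}

\begin{proof}
Let $f\in C_c^\infty(D;M)$, and consider the rapidly decreasing function
\[ F(\lambda)=\int_DE_\lambda(x)^*f(x)\dd x=\sum_{w\in W}U_w(\lambda)^{-1}\hat f(w\lambda). \]
The cocycle relation gives $U_w(\lambda)U^\nu(\lambda)U_{w'}(\lambda)^{-1}=U_g(w'\lambda)$ with $g=wt_{-\nu}w'^{-1}$. So Lemma~\ref{lem:supp} yields
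\begin{equation}\label{eq:moments}
\int_V\langle U^\nu F,F\rangle\dd\lambda=\delta_{\nu,0}(2\pi)^n|W|\,\|f\|^2.
\end{equation}

\emph{Summation over the lattice.} Choose a smooth radial $p\ge0$, supported in the unit ball, with $\int p=1$. Periodize $\varepsilon^{-n}p(\theta/\varepsilon)$ over the character torus of $Y$. The result has an absolutely convergent Fourier series $\sum_\nu c_\nu\e^{\ii(\theta,\nu)}$, with $c_0=\vol(V/Y)/(2\pi)^n$. The operator $\Phi_\varepsilon(\lambda)=\sum_\nu c_\nu U^\nu(\lambda)$ is nonnegative. By \eqref{eq:moments},
\begin{equation}\label{eq:eps}
\int_V\langle\Phi_\varepsilon F,F\rangle\dd\lambda=|W|\vol(V/Y)\|f\|^2\qquad\text{for all }\varepsilon>0.
\end{equation}

\emph{The limit $\varepsilon\to0$.} On a compact set disjoint from $\Lambda$, we have $\Phi_\varepsilon=0$ for small $\varepsilon$. Near $\lambda\in\Lambda$ we have
\[ \Phi_\varepsilon(\lambda+\xi)=\varepsilon^{-n}p\bigl(\Theta(\xi,\cdot)/\varepsilon\bigr)\Pi(\xi). \]
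By Lemma~\ref{lem:G} this vanishes unless $|\xi|\le2\varepsilon$. Substitute $\xi=\varepsilon\zeta$ and use \eqref{eq:Theta}. By bounded convergence, the contribution of a small ball around $\lambda$ tends to
\[ \int_V\langle p(G_\lambda(\zeta,\cdot))\Pi_\lambda F(\lambda),F(\lambda)\rangle\dd\zeta=\langle(\det G_\lambda)^{-1}\Pi_\lambda F(\lambda),F(\lambda)\rangle. \]
For the last equality, diagonalize all values of $G_\lambda$ simultaneously and change variables linearly on each eigenvector.

To control large $\lambda$, fix $0\le h\in C_c^\infty(D)$ with $h\ne0$. Apply Lemma~\ref{lem:supp} with $g=t_{-\nu}$ to the function $h(x)\e^{\ii(\lambda_1,x)}m$. This gives
\[ \int_V|\hat h(\lambda-\lambda_1)|^2\langle\Phi_\varepsilon(\lambda)m,m\rangle\dd\lambda=\vol(V/Y)\|h\|^2\|m\|^2. \]
Since $\hat h(0)\ne0$, the integral of $\operatorname{tr}\Phi_\varepsilon$ over a ball of fixed small radius is bounded uniformly in $\varepsilon$ and in the centre $\lambda_1$. As $F$ decreases rapidly, the tails of \eqref{eq:eps} are uniformly small. So the left-hand side of \eqref{eq:eps} tends to the sum of the local contributions.

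\emph{Parseval's identity.} The integrand of \eqref{eq:eps} is $W$-invariant, because $F(w\lambda)=U_w(\lambda)F(\lambda)$ and $\Phi_\varepsilon(w\lambda)=U_w(\lambda)\Phi_\varepsilon(\lambda)U_w(\lambda)^{-1}$. Also $F$ vanishes at singular $\lambda$. We may therefore sum over $\Lambda\cap V_+$ only and cancel the factor $|W|$.

Let $m$ run through an orthonormal eigenbasis of $\det G_\lambda$, with eigenvalues $d_{\lambda,m}$, and put
\[ e_{\lambda,m}=(\vol(V/Y)\,d_{\lambda,m})^{-1/2}E_\lambda m. \]
We have shown that
\[ \sum_{\lambda\in\Lambda\cap V_+}\sum_m|(f,e_{\lambda,m})|^2=\|f\|^2. \]
By density this holds for all $f\in L^2(D;M)$. By polarization, $f=\sum(f,e_{\lambda,m})e_{\lambda,m}$.

\emph{Orthonormality.} Apply this expansion to $f=e_{\lambda',m'}$. The couplings are real, so Green's identity on $V/Y$ shows that the terms with $|\lambda|\ne|\lambda'|$ vanish. Finitely many terms remain, by Lemma~\ref{lem:G}. They are linearly independent: distinct points of $V_+$ have disjoint regular orbits, and the coefficient of $\e^{\ii(\lambda,x)}$ in $E_\lambda m$ is $m$. Hence $(e_{\lambda',m'},e_{\lambda,m})=\delta_{\lambda\lambda'}\delta_{mm'}$, and the theorem follows.
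\end{proof}

The following special case is the conjecture stated in \cite{Em}. The couplings used there are $k_\alpha=2\gamma_\alpha/|\alpha|^2$.

\begin{cor}
Let $R$ span $V$, and let $\gamma_a=\gamma_{\bar a}>0$. Put
\[ \Psi_\lambda(x)=\frac1{|W|}\sum_{w\in W}c(w\lambda)\e^{\ii(w\lambda,x)},\qquad c(\lambda)=\prod_{\alpha\in R^+}\frac{(\alpha,\lambda)-\ii\gamma_\alpha}{(\alpha,\lambda)}. \]
Let $\lambda\in V_+$ run through the solutions of
\[ \e^{\ii(\lambda,\nu)}=\prod_{\alpha\in R^+}\Bigl(\frac{(\alpha,\lambda)+\ii\gamma_\alpha}{(\alpha,\lambda)-\ii\gamma_\alpha}\Bigr)^{(\alpha,\nu)}\qquad\text{for all }\nu\in Q^\vee. \]
Then the $\Psi_\lambda$ form an orthogonal basis of $L^2(A)$, and
\[ \frac1{\vol A}\int_A|\Psi_\lambda|^2\dd x=\frac{|c(\lambda)|^2}{|W|}\det\Bigl(1+\sum_{\alpha\in R^+}\frac{2\gamma_\alpha\,\alpha\otimes\alpha}{\gamma_\alpha^2+(\alpha,\lambda)^2}\Bigr). \]
\end{cor}

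\begin{proof}
Take $Y=Q^\vee$ and $M$ trivial. Then $D=A$, $\vol(V/Y)=|W|\vol A$, and $U_w(\lambda)=c(w\lambda)/c(\lambda)$. The set $\Inv(t_{-\nu})$ contains exactly $(\alpha,\nu)$ affine roots with gradient $-\alpha$, for each $\alpha\in R$ with $(\alpha,\nu)>0$, and no others. So $U^\nu(\lambda)=1$ is the stated equation. Finally, \eqref{eq:logder} with $p_a=1$ gives the stated matrix.
\end{proof}

\begin{rem}
Take $M=\C W$. Then Thm.~\ref{thm:norm} gives an orthogonal eigenbasis of $L^2(V/Y)$, consisting of the functions $\langle E_\lambda m,1\rangle$. On $WA$, and with matching couplings, such a function equals
\[ \sum_{w\in W}\langle U_w(\lambda)m,1\rangle\,\psi_{w\lambda}. \]
Indeed, the two sides agree on $A$, are analytic on each alcove, and obey the same Helmholtz equation and jump conditions \cite{Gu,EOS1}. So, although a single $\psi_\lambda$ need not be periodic \cite[App.~A]{Vl}, their periodic combinations are complete and have determinantal norms.
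\end{rem}

\section{Summary and conclusions}\label{sec:end}

The recursion \eqref{eq:vlaar} is a special case of the factorization $P_K=b_{K,I}P_I$. This holds for all Coxeter groups and does not depend on a description in terms of particles. In type A the creation operators belong to a Yang-Baxter algebra acting on the full non-symmetric spaces. In the periodic repulsive case, the Bethe functions of any root system and any spin representation are complete and orthogonal, with norms of Gaudin type.

Three questions are not settled here.
\begin{enumerate}
\item Outside type A we have constructed creation operators, but no monodromy matrix containing them.
\item Uniqueness of $b_{K,I}$ is proved for finite $W_I$. This covers all proper parabolic subgroups of finite and irreducible affine Coxeter groups, but not every infinite case.
\item Thm.~\ref{thm:norm} requires $\gamma_a>0$. It concerns the Bethe equations in their matrix form, and makes no claim about parametrizing $M_\lambda$ by nested Bethe roots.
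\end{enumerate}

\appendix
\section{Explicit formulae for $A_1\subset A_2$}\label{sec:ex}

Let $V=\R^3$, $\alpha_{jk}(x)=x_j-x_k$, $K=S$ and $R_I^+=\{\alpha_{12}\}$. Take $x=(q,r,p)$ with $p>q>r$. Two sequences of two folds contribute to \eqref{eq:b}. We record the endpoint of a path by its first two coordinates.

The sequence $(\alpha_{13},\alpha_{23})$ has weight $\gamma^2(p-q)(q-r)$ and no constraint on $t$. Its endpoints fill the triangle with vertices $(q,r)$, $(p,r)$, $(p,q)$, with density $\gamma^2$.

The sequence $(\alpha_{23},\alpha_{12})$ has weight $\gamma^2(p-r)(p-q)$. Its second fold is in a root of $R_I$, and is permitted only if $t_0(q-r)>t_1(p-q)$. Its endpoints fill the triangle with vertices $(q,r)$, $(q,q)$, $(p,q)$, again with density $\gamma^2$.

The two triangles form a rectangle, so the second-order term of $(b_{S,I}g)(x)$ is
\[ \gamma^2\int_q^p\dd y_1\int_r^q\dd y_2\;g(y_1,y_2,p+q+r-y_1-y_2). \]
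For $g=\hat e^-_\mu f$, this is the double integral in Vlaar's $b^-_\mu f$.

\end{document}
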